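\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathsf X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bistable fronts at arbitrary spatial period: phase reduction and differentiable realization of circle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Liang and Xu reduced the front dynamics of one-dimensional periodic bistable equations to a circle flow when the period is sufficiently large or small, and realized every smooth circle flow up to topological conjugacy. We remove the restriction on the period. If the two limiting states are stable and a transition front exists, then there is a canonical ordered invariant family of fronts, on which the equation reduces exactly to a Lipschitz circle flow. We give a necessary and sufficient spectral condition for its normal exponential attraction. The condition holds on an open dense set of reactions, but at every period there is a locally bistable equation with fronts and with no normally attracting ordered family. Conversely, for every period and every finite $k$, each smooth circle flow is $C^k$ conjugate to the flow on the canonical family of a smooth locally bistable equation. A $C^\infty$ embedding exists if and only if the flow has no hyperbolic sink.
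\end{abstract}
\noindent\textbf{Keywords:} bistable front; periodic medium; invariant manifold; zero number; circle flow; differentiable conjugacy.\par\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35K57, 35C07, 35B42, 37L25.

\section{Introduction}

This paper asks when the motion of a front through a periodic medium is governed exactly by a scalar ordinary differential equation, and which scalar equations arise in this way. The model is
\begin{equation}\label{pde}
u_t=\Lc u+f(x,u),\qquad \Lc u=(a(x)u_x)_x+b(x)u_x,\qquad x\in\R,
\end{equation}
where $a,b,f$ have period $L$ in $x$, and $0$ and $1$ are stable equilibria. A profile is \emph{front-like} if it tends to $1$ at $-\infty$ and to $0$ at $+\infty$. A \emph{transition front} \cite{BH} is an entire solution $0<u<1$ that has these limits uniformly in time, relative to some position $\xi(t)$. It is a \emph{stationary front} if it does not depend on $t$, and a \emph{propagating pulsating front} if $u(t+\tau,x+L)=u(t,x)$ for some $\tau\ne0$.

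The homogeneous theory is due to Fife and McLeod \cite{FM}. In periodic media, fronts have been constructed under an abstract bistability assumption by Fang and Zhao \cite{FZ}, for large and small periods by Ding, Hamel and Zhao \cite{DHZ15,DHZ17}, and for small periods with advection by Ding and Xu \cite{DX}. Some hypothesis is needed, since Zlato\v s \cite{Zl} found periodic bistable equations without any transition front.

Scheel and Tikhomirov \cite{ST} described front positions by flows on invariant manifolds. Ding, Liang and Xu \cite{DLX} constructed an ordered, normally attracting invariant curve of fronts for \eqref{pde} in two regimes: large periods under local bistability, and small periods when the homogenized equation has a stationary front. Their graph transforms start from an approximately invariant curve, and no such curve is available at intermediate periods. They also realized every smooth circle flow up to topological conjugacy, for a period chosen in the construction. The multipliers of equilibria are not preserved by that construction.

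We replace the graph transform by the steepness argument of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. For periodic equations without drift it was developed by Ducrot, Giletti and Matano \cite{DGM} and by Giletti and Matano \cite{GM}. Their convergence theorems for step data concern nonzero speeds, and \cite{GM} also discusses the further entire solutions that appear at zero speed. Nadin \cite{Na} proved for general heterogeneous equations that steepest entire solutions, which he calls critical travelling waves, exist, are monotone in time, are unique up to normalization, and are transition fronts if any exist. Our canonical family consists of these waves, and we claim no novelty for their existence. It is also an analogue of the ghost circles of Aubry--Mather theory \cite{Go,MR}.

Our contributions are the phase equation and its regularity at every period, the criterion for attraction together with its genericity and sharpness, and the differentiable realization. The phase equation comes from parametrizing fronts by their mass, which makes every ordered family an isometric copy of $\R$ in a weighted $L^1$ space. Attraction comes from the observation that a steepest stationary front has at most one unstable direction.

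\subsection{Common hypotheses and front families}

We assume throughout that $a,b\in C^3$ and $a>0$, that $f\in C^4(\R^2)$ has bounded $f_u$ and $f_{uu}$, and that for some $\gamma>0$ and $\delta\in(0,1/2)$,
\begin{equation}\label{hyp}
f(x,0)=f(x,1)=0,\qquad f_u(x,u)\le-\gamma\quad\text{if }u\le\delta\text{ or }u\ge1-\delta .
\end{equation}
These are the common conditions of \cite{DLX}; neither regime-specific assumption of that paper is made. We call $f$ \emph{locally bistable} if, in addition, each $f(x,\cdot)$ has exactly one zero in $(0,1)$.

Let $S_t$ be the semiflow of \eqref{pde}, and let $\X=BUC(\R)$ with the supremum norm $\|\cdot\|$. A \emph{front family} is a continuous curve $\M=\{Z_p:p\in\R\}\subset\X$ of front-like profiles such that
\[
0<Z_p<Z_{p'}<1\quad(p<p'),\qquad Z_{p+L}(x+L)=Z_p(x),\qquad S_t\M=\M\quad(t\ge0).
\]
Its graphs foliate $\R\times(0,1)$. Put $d(u)=\inf_p\|u-Z_p\|$. The family is \emph{normally attracting} if there are $r,C,\nu>0$ such that
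\begin{equation}\label{attr}
d(S_tu)\le Ce^{-\nu t}d(u)\qquad(t\ge0,\ u\in\X,\ d(u)<r).
\end{equation}
Such a family is locally complete: an entire solution with $d(u(t))<r$ for all $t\le0$ lies on $\M$.

Let $m$ be the positive periodic solution of $\Lc^*m=0$ with mean value one. Then $J=am'-bm$ is constant. With $H_\xi=\mathbf 1_{(-\infty,\xi)}$, the \emph{mass} of a profile is
\[
P(u)=\int_\R m\,(u-H_0)\,dx,\qquad\text{so that}\quad P(u(\cdot-L))=P(u)+L .
\]
We say that $u$ is \emph{steeper} than $w$, and write $u\succeq w$, if there are no $x<y$ with $u(x)<w(x)$ and $u(y)>w(y)$. This relation passes to pointwise limits.

For a stationary front $w$, the spectrum of $\Lc+f_u(x,w)$ on $\X$ in $\{\operatorname{Re}\lambda>-\gamma\}$ consists of real simple eigenvalues (Lemma~\ref{spec}). We list them in decreasing order as $\lambda_1(w),\lambda_2(w),\dots$, and put $\lambda_j(w)=-\gamma$ if there are fewer than $j$ of them.

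\subsection{Main results}

\begin{theorem}[Phase reduction at every period]\label{A}
Let $L>0$ be arbitrary.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item there are $R>0$ and an entire solution $0\le W\le1$ with $W(0,x)>1-\delta$ for $x\le-R$ and $W(0,x)<\delta$ for $x\ge R$;
\item there is a transition front;
\item there is a stationary front or a propagating pulsating front;
\item there is a front family.
\end{enumerate}
\item In that case, let $Z^t_p$ be the unique profile of the form $S_tH_\xi$ with mass $p$. As $t\to\infty$, $Z^t_p$ converges in $\X$, uniformly in $p$. The limits form a front family $\M_*$, the \emph{critical family}. Its members are steeper than every time slice of every bounded entire solution.
\item Every front family can be parametrized so that $P(Z_p)=p$. Its orbits are then transition fronts, given by
\begin{equation}\label{ode}
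u(t)=Z_{p(t)},\qquad \dot p=v(p):=J+\int_\R m(x)f(x,Z_p(x))\,dx .
\end{equation}
The velocity $v$ is $L$-periodic, with Lipschitz constant at most $\sup|f_u|$, and $p\mapsto Z_p-Z_0$ is Lipschitz into $L^1\cap\X$.
\item Both maps are $C^1$ outside the set $E=\{p:v(p)=0,\ \lambda_1(Z_p)=-\gamma\}$, which is finite modulo $L$. At every other zero of $v$ one has $v'(p)=\lambda_1(Z_p)$.
\end{enumerate}
\end{theorem}

In the two regimes of \cite[Theorems 1.1 and 1.2]{DLX}, $\M_*$ is the family constructed there (Proposition~\ref{same}).

\begin{theorem}[Normal attraction at every period]\label{B}\leavevmode
\begin{enumerate}
\item A front family is normally attracting if and only if $\lambda_2(Z_p)<0$ at every zero of $v$.
\item On $\M_*$, one has $\lambda_2(Z_p)\le0$ at every zero of $v$.
\item Let $\mathcal F$ be the space of $L$-periodic $C^4$ reactions that agree with $f$ for $u\notin[\delta,1-\delta]$, with the $C^4$ distance. Among the reactions in $\mathcal F$ that admit a transition front, those for which $\M_*$ is normally attracting form an open and dense set.
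\end{enumerate}
\end{theorem}

The criterion allows degenerate and nonisolated zeros of $v$. The exceptions in the two theorems cannot be removed.

\begin{proposition}[Sharpness]\label{C}
Let $L>0$, $a=1$ and $b=0$.
\begin{enumerate}
\item There is a smooth locally bistable reaction for which front families exist, but none is normally attracting.
\item There is a smooth reaction satisfying \eqref{hyp} for which front families exist, but none is everywhere differentiable in $L^1$ with respect to the mass.
\end{enumerate}
\end{proposition}

For the converse problem, let $\T=\R/\Z$, let $q\in C^\infty(\T)$, and let $\Phi^q_t$ be the flow of $\dot\theta=q(\theta)$ on $\R$. A \emph{hyperbolic sink} is a zero of $q$ at which $q'<0$. A \emph{$C^k$ realization} of $q$ is an increasing $C^k$ parametrization $\theta\mapsto\mathcal Z_\theta$ of a front family, with nonzero derivative at every $\theta$, such that
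\[
\mathcal Z_{\theta+1}(x+L)=\mathcal Z_\theta(x),\qquad S_t\mathcal Z_\theta=\mathcal Z_{\Phi^q_t(\theta)} .
\]
It gives a time-preserving $C^k$ conjugacy between the circle flow and the quotient of the family by period translations. Differentiability is understood either in $\X$ or in the stronger affine space $\mathcal Z_0+H^1_\eta$ used in \cite{DLX}. Here $H^1_\eta$ and $L^2_\eta$ carry the weight $\cosh\eta x$.

\begin{theorem}[Differentiable realization of circle flows]\label{D}
Let $q\in C^\infty(\T)$, $L>0$, $\eta>0$ and $4\le k<\infty$.
\begin{enumerate}
\item There is a locally bistable $C^\infty$ reaction of period $L$ such that the critical family of $u_t=u_{xx}+f(x,u)$ is normally attracting and carries a $C^k$ realization of $q$ in $H^1_\eta$.
\item If $f$ is only required to be $C^k$, one can also arrange that $P(\mathcal Z_\theta)=L\theta$. The velocity in \eqref{ode} is then exactly $v(p)=Lq(p/L)$.
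\item If $q$ has no hyperbolic sink, then in (2) both $f$ and the realization can be taken $C^\infty$.
\item If $q$ has a hyperbolic sink, then no equation \eqref{pde} satisfying the common hypotheses carries a $C^\infty$ realization of $q$, even in $\X$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $q$ has a hyperbolic sink, we do not know whether the exact identity in (2) can be achieved with a $C^\infty$ reaction. Attraction is measured here in the uniform norm, with constants that depend on $L$. We do not improve the velocity expansions that \cite{DLX} obtains in the two limits.
\end{remark}

\subsection{Organization and conventions}
Section~\ref{s2} derives the phase equation and constructs the critical family. Section~\ref{s3} treats differentiability. Section~\ref{s4} proves Theorem~\ref{B} and Proposition~\ref{C}, and Section~\ref{s5} proves Theorem~\ref{D}. Comparison principles, Harnack inequalities, interior estimates and the basic theory of analytic semigroups \cite{He} are used freely. The constant $C$ may change from line to line.

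\section{Existence of front families}\label{s2}

Put $M=\sup|f_u|$. The difference $D$ of two solutions satisfies
\begin{equation}\label{lin}
D_t=\Lc D+c(t,x)D,\qquad |c|\le M,
\end{equation}
and $c\le-\gamma$ wherever both solutions are at most $\delta$ or both are at least $1-\delta$. If $D$ is integrable, then $\Lc^*m=0$ gives
\begin{equation}\label{mass}
\frac d{dt}\int mD=\int mcD .
\end{equation}

\subsection{Tail estimates and the phase equation}

\begin{lemma}[Maximum principle for ancient solutions]\label{mp}
Let $D$ be a bounded solution of \eqref{lin} for $t\le0$, with $c\le-\gamma$ wherever $D<0$. Then $D\ge0$. In particular, bounded entire solutions of \eqref{pde} take values in $[0,1]$.
\end{lemma}
\begin{proof}
On $\{D<0\}$ we have $D_t\ge\Lc D-\gamma D$. Hence $D(t)\ge-e^{-\gamma(t-s)}\sup|D|$ for $s<t$, and we let $s\to-\infty$. For the last assertion take $D=u$ and $D=1-u$.
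\end{proof}

\begin{lemma}[Exponential tails]\label{tails}
Let $0\le u\le1$ be an entire solution, or the solution with initial value $H_{\xi(0)}$. Suppose that at every time $u\ge1-\delta$ for $x\le\xi(t)-R$ and $u\le\delta$ for $x\ge\xi(t)+R$. Then
\[
|u(t,x)-H_{\xi(t)}(x)|\le Ce^{-\kappa|x-\xi(t)|},
\]
where $C,\kappa>0$ depend only on $R,a,b,M,\gamma,\delta$.
\end{lemma}
\begin{proof}
For large $C$, the function $\delta+e^{C(t-s)-(x-\xi(s)-R)}$ is a supersolution lying above $u$ at time $s$. There is a symmetric subsolution. Using them on unit time intervals gives $|\xi(t)-\xi(s)|+R\le C_1(1+t-s)$ for $s\le t$.

Fix $t$. In the region $s\le t$, $x\ge\xi(t)+C_1(1+t-s)$, we have $u\le\delta$ and hence $u_s\le\Lc u-\gamma u$. For small $\kappa$, the function $\exp(-\kappa[x-\xi(t)-C_1(1+t-s)])$ satisfies the reverse inequality and equals $1$ on the lateral boundary. For step data, $u$ vanishes on the initial boundary, so this function dominates $u$. For an entire solution, add $e^{-\gamma(s-s_0)}$, compare from time $s_0$, and let $s_0\to-\infty$. The left tail is symmetric.
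\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
By ordering and periodicity, the limits of $Z_p(p+x)$ as $x\to\pm\infty$ are uniform in $p$. By strong comparison, $S_t$ is a bijection of $\M$. Thus every member lies on a transition front, and Lemma~\ref{tails} gives uniform exponential tails. The mass is therefore finite, continuous and strictly increasing along $\M$, and it gains $L$ over a period. We take it as the parameter, so that
\begin{equation}\label{iso}
\int m\,|Z_{p'}-Z_p|=|p'-p| .
\end{equation}
The derivatives of an orbit also decay exponentially, and $\int m\Lc u=-\int(am'-bm)u_x=J$. This proves \eqref{ode}, and \eqref{iso} gives $|v(p')-v(p)|\le M|p'-p|$. Finally, apply the $L^1$--$L^\infty$ smoothing estimate for \eqref{lin} between the times $-1$ and $0$. Since $v$ is Lipschitz, it gives $\|Z_{p'}-Z_p\|\le C|p'-p|$.
\end{proof}

\subsection{The critical family}

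We use the following standard case of the Sturm zero-number principle; see \cite{An}, \cite[Section 2.1]{DGM} and \cite{Na}:
\begin{equation}\label{sturm}
S_tH_\xi\succeq S_tw\qquad\text{for all }t>0,\ \xi\in\R\text{ and continuous }w:\R\to[0,1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
Assume (d). A zero of $v$ gives a stationary front. If there is none, then $p(t+\tau)=p(t)+L$ with $\tau=\int_0^Ldp/v$, and the orbit is a propagating pulsating front. Thus (d) implies (c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Now assume (a).

\emph{Step 1: uniform tails.} Let $u=S_tH_\xi$ with $t>0$. By \eqref{sturm}, $u\succeq W(0,\cdot-jL)$ for every $j\in\Z$. If $y-x\ge2R+L$, some $j$ satisfies $x-jL\le-R$ and $y-jL\ge R$. So $u(x)\le1-\delta$ and $u(y)\ge\delta$ cannot both hold. Lemma~\ref{tails} therefore applies, with $\xi(t)$ any point where $u=1/2$. It shows that $P(u)-\xi(t)$ is bounded.

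By \eqref{mass}, the map $\xi\mapsto P(S_tH_\xi)$ is increasing and bi-Lipschitz. Hence $Z^t_p$ is well defined. It is increasing in $p$, satisfies \eqref{iso} and $Z^t_{p+L}(x+L)=Z^t_p(x)$, and obeys
\begin{equation}\label{ztail}
|Z^t_p(x)-H_p(x)|\le Ce^{-\kappa|x-p|}\qquad(t\ge0,\ p\in\R).
\end{equation}

\emph{Step 2: convergence.} For $0<t<s$, \eqref{sturm} gives $Z^t_p\succeq Z^s_p$. So for each $x_0$, the difference $Z^t_p-Z^s_p$ is either nonpositive on $(x_0,\infty)$ or nonnegative on $(-\infty,x_0)$. Its integral against $m$ is zero, and in both cases
\[
\int_{x_0}^\infty mZ^t_p\le\int_{x_0}^\infty mZ^s_p .
\]
By \eqref{ztail} and interior gradient estimates, $\{Z^t_p-H_p:t\ge1\}$ is precompact in $L^1\cap L^\infty$. The monotone integrals determine its limit points, so $Z^t_p$ converges to a limit $Z_p$. By \eqref{iso} and periodicity, the convergence in $L^1$ is uniform in $p$. The gradient bound gives the same in $\X$.

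\emph{Step 3: invariance.} We have $S_\tau Z^t_p=Z^{t+\tau}_{p'}$ with $p'=P(S_\tau Z^t_p)$. Letting $t\to\infty$ gives $S_\tau Z_p=Z_{P(S_\tau Z_p)}$. The map $p\mapsto P(S_\tau Z_p)$ is continuous and commutes with translation by $L$, so it is onto. Hence $S_\tau\M_*=\M_*$, and the strong maximum principle makes the ordering strict. Thus $\M_*$ is a front family. Finally, if $\widetilde W$ is a bounded entire solution, then $Z^t_p\succeq S_t\widetilde W(-t)=\widetilde W(0)$, and we let $t\to\infty$.
\end{proof}

\subsection{Comparison with perturbative families}

\begin{lemma}[Crossing]\label{cross}
Let $\{Z_p\}$ be a front family and let $w(x_0)=Z_p(x_0)$. If $w\succeq Z_{p'}$ for all $p'$, then $(x-x_0)(w-Z_p)\le0$ on $\R$. If $Z_{p'}\succeq w$ for all $p'$, the opposite inequality holds.
\end{lemma}
\begin{proof}
In the first case, $w(x_0)<Z_{p'}(x_0)$ for $p'>p$, so $w\le Z_{p'}$ on $(x_0,\infty)$. Let $p'\downarrow p$. The other three inequalities are obtained in the same way.
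\end{proof}

\begin{lemma}[Homogeneous limits]\label{homog}
Consider a sequence of equations \eqref{pde}, with arbitrary periods and front families $\M_n$. Let $Z_n\in\M_n$, and let $W_n$ be an orbit on the $n$th critical family, with $Z_n(0)=W_n(0,0)=1/2$. Suppose that $W_n$ converges locally uniformly to an entire solution of a homogeneous equation that satisfies \eqref{hyp} and has a decreasing traveling front $U$. If $Z_n-H_0\to U-H_0$ in $L^\infty$, then $W_n(0)-U\to0$ in $L^\infty$. If the first convergence also holds in $L^2_\eta$, where $\eta\ge0$, so does the second.
\end{lemma}
\begin{proof}
By Lemma~\ref{cross}, $W_n(0)$ lies between $Z_n$ and $H_0$. Its limit $W(0)$ therefore lies between $U$ and $H_0$. The critical family of the homogeneous equation is invariant under all translations, so it consists of the translates of a decreasing traveling front. By uniqueness of such fronts \cite{FM}, these are the translates of $U$. They are steeper than $W(0)$, and Lemma~\ref{cross} gives $W(0)=U$. The bound $|W_n(0)-H_0|\le|Z_n-H_0|$ turns local convergence into convergence in norm.
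\end{proof}

\begin{proposition}[The two limiting regimes]\label{same}
Under the hypotheses of \cite[Theorem 1.1]{DLX}, or of \cite[Theorem 1.2]{DLX}, the family $\M_L$ constructed there equals $\M_*$ for all sufficiently large, respectively small, $L$.
\end{proposition}
\begin{proof}
We use three facts from \cite{DLX}. First, $\M_L$ is a front family. Second, its centered members approach the frozen fronts in $H^1_\eta$ as $L\to\infty$, and the homogenized front in $L^2\cap L^\infty$ as $L\to0$. Third, $\M_L$ contains every entire solution that stays within a fixed small distance of it, in centered $H^1_\eta$ and in $L^2$ respectively.

Let $L_n\to\infty$ or $L_n\to0$, take any critical orbits $W_n$, and translate a half-level point of $W_n(0)$ to the origin. By interior H\"older estimates, and periodic homogenization in the second case, a subsequence converges to an entire solution of a frozen equation or of the homogenized equation. By Lemma~\ref{homog}, the distance from the members of $\M_*$ to $\M_L$ tends to zero uniformly, in centered $L^2_\eta$ and in $L^2$ respectively. For large periods, smoothing in \eqref{lin} over a unit time interval improves $L^2_\eta$ to $H^1_\eta$. Hence $\M_*\subset\M_L$. Equality follows because both families foliate $\R\times(0,1)$.
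\end{proof}

\section{Dynamics near stationary phases}\label{s3}

\subsection{The linearized operator}

Put $\Gamma(x)=\exp\int_0^xb/a$, so that $\Gamma\Lc y=(\Gamma ay')'$. For $\sigma>0$, the equation $\Lc y=\sigma y$ has positive Floquet solutions $y_\pm\asymp e^{\mp\kappa_\pm x}$ with $\kappa_\pm>0$. Their Wronskian is a constant multiple of $1/(\Gamma a)$, so $\Gamma\asymp e^{(\kappa_+-\kappa_-)x}$. Comparison with $y_\pm$ gives:
\begin{equation}\label{decay}
\begin{gathered}
\text{if $y\ge0$ is bounded and $\Lc y\ge\sigma y$ on a half-line,}\\
\text{then $y$ and $\Gamma y$ decay exponentially along that half-line.}
\end{gathered}
\end{equation}

\begin{lemma}[Spectrum at a stationary front]\label{spec}
Let $w$ be a stationary front and let $A=\Lc+f_u(x,w)$ on $\X$. Its spectrum in $\{\operatorname{Re}\lambda>-\gamma\}$ consists of isolated, real, algebraically simple eigenvalues, and $\|e^{tA}\|\le C_\mu e^{\mu t}$ for $\mu>\lambda_1$. If $\lambda_1>-\gamma$, its eigenfunction $\phi$ is positive and all the others change sign. In that case $\ell(z)=\int\Gamma\phi z/\int\Gamma\phi^2$ is bounded on $\X$, satisfies $\ell A=\lambda_1\ell$, and
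\begin{equation}\label{gap}
\|e^{tA}z-e^{\lambda_1t}\ell(z)\phi\|\le C_\mu e^{\mu t}\|z\|\qquad(\mu>\lambda_2,\ t\ge0).
\end{equation}
\end{lemma}
\begin{proof}
Outside a compact set the potential is at most $-\gamma$. So $A$ is a relatively compact perturbation of an operator whose semigroup has norm at most $e^{-\gamma t}$, and its spectrum in the half-plane is discrete. If $y$ is a corresponding eigenfunction, then $\Lc|y|\ge(\operatorname{Re}\lambda+\gamma)|y|$ weakly for large $|x|$. By \eqref{decay} and the equation, $y,y',\Gamma y,\Gamma y'$ decay exponentially.

We may therefore integrate by parts against $\Gamma\,dx$. The eigenvalues are real, and eigenfunctions of different eigenvalues are orthogonal. Two eigenfunctions of the same eigenvalue have zero Wronskian. For real $y$, the function $\Gamma y$ is an adjoint eigenfunction with $\int\Gamma y^2\neq0$, which gives algebraic simplicity. The Krein--Rutman theorem gives $\phi>0$, and orthogonality forces the other eigenfunctions to change sign. The estimates follow because the semigroup is analytic.
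\end{proof}

By perturbation theory for isolated eigenvalues, $\lambda_1$ and $\lambda_2$ depend continuously on the potential in the uniform norm.

\subsection{Secants and differentiability}

Let $\M$ be a front family parametrized by mass. Where $v\ne0$, the curve is a reparametrized orbit. It is therefore $C^1$ there in $L^1\cap\X$, with $\partial_pZ_p=u_t/v(p)>0$. Near a zero of $v$ we must show that the difference of two members cannot concentrate in the tails.

\begin{lemma}[Secant estimate]\label{secant}
Suppose that $v(p_*)=0$ and $\lambda_1=\lambda_1(Z_{p_*})>-\gamma$, and let $\ell$ be the functional of Lemma~\ref{spec}. On some interval $I=[p_*-\rho,p_*+\rho]$,
\[
\|Z_{p'}-Z_p\|+(p'-p)\le C\,\ell(Z_{p'}-Z_p)\qquad(p<p').
\]
\end{lemma}
\begin{proof}
Put $D(t)=Z_{p'(t)}-Z_{p(t)}>0$ and $\Delta(t)=p'(t)-p(t)=\int mD$. Fix $\sigma>0$ with $\beta:=\gamma+\lambda_1-\sigma>0$. Take $\rho$ so small that $|c-f_u(x,Z_{p_*})|\le\sigma$ in \eqref{lin} while both phases lie in $I$. During that time $c\le-\gamma$ outside a fixed compact interval, so by \eqref{mass},
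\begin{equation}\label{two}
\dot\Delta\le-\gamma\Delta+C\ell(D),\qquad \frac d{dt}\ell(D)\ge(\lambda_1-\sigma)\ell(D).
\end{equation}
If both phases lie in $I$ on $[-N,0]$, these inequalities give
\[
\Delta(0)\le e^{-\gamma N}\Delta(-N)+C\beta^{-1}\ell(D(0)).
\]
If $N$ can be taken arbitrarily large, the first term disappears, since $\Delta\le2\rho$.

Otherwise take $N$ maximal. At time $-N$ one of the phases is an endpoint $\bar p$ of $I$ with $v(\bar p)\neq0$. The quotient $\ell(Z_p-Z_{\bar p})/(p-\bar p)$ is positive and continuous on $I\setminus\{\bar p\}$, and it has a positive limit at $\bar p$. So it is bounded below on $I$, and
\[
e^{-\gamma N}\Delta(-N)\le Ce^{-\gamma N}\ell(D(-N))\le Ce^{-\beta N}\ell(D(0)).
\]
In both cases $\Delta(0)\le C\ell(D(0))$. Theorem~\ref{A}(3) gives $\|D(0)\|\le C\Delta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(4)]
The set $E$ is closed, by continuity of $\lambda_1$. At a point of $E$ the linearization is invertible, so the stationary front is isolated. Hence $E$ is finite modulo $L$.

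Let $p_*$ be any other zero, keep the notation of Lemma~\ref{secant}, and let $p,p'\to p_*$. Fix $T>0$ and $\mu\in(\lambda_2,\lambda_1)$. We have $D(0)=e^{TA}D(-T)+o(\|D(-T)\|)$. By the secant estimate at time $-T$ and \eqref{gap},
\[
D(0)=e^{\lambda_1T}\ell(D(-T))\bigl[\phi+O(e^{-(\lambda_1-\mu)T})+o(1)\bigr].
\]
Since $T$ is arbitrary, $D(0)/\ell(D(0))\to\phi$ in $\X$.

For convergence in $L^1$, let $\chi_R(x)=\chi((x-p_*)/R)$, where $\chi\ge0$ is smooth, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. Since $\Lc^*(m\chi_R)=O(1/R)$, for large $R$ we have
\[
\frac d{dt}\int m\chi_RD\le-\gamma\int m\chi_RD+\frac CR\Delta .
\]
Integrate over $[-T,0]$ and use Lemma~\ref{secant} and \eqref{two}. This gives $\int m\chi_RD(0)\le C(e^{-\beta T}+R^{-1})\ell(D(0))$, so no mass escapes to infinity. Consequently
\[
\frac{Z_{p'}-Z_p}{p'-p}\to\frac{\phi}{\int m\phi}\quad\text{in }L^1\cap\X,\qquad
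\frac{v(p')-v(p)}{p'-p}\to\frac{\int mf_u(x,Z_{p_*})\phi}{\int m\phi}=\lambda_1 .
\]
Thus both maps are strictly differentiable at every point outside $E$, and so they are $C^1$ there.
\end{proof}

\section{Stability and normal attraction}\label{s4}

\subsection{The spectral criterion}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Suppose that a stationary member $w$ has $\lambda_2\ge0$, with eigenfunction $\phi_2$. Every member of $\M$ is ordered with $w$, so $d(w+z)\ge\min(\|z^+\|,\|z^-\|)$. For fixed $t$ we have $S_t(w+s\phi_2)=w+se^{\lambda_2t}\phi_2+o(s)$. Since $\phi_2$ changes sign, $\liminf_{s\downarrow0}d(S_t(w+s\phi_2))/s$ has a positive lower bound independent of $t$. This contradicts \eqref{attr}.

For the converse, call $p$ \emph{contracting} if there are $T\ge1$ and a neighborhood of $Z_p$ in $\X$ on which $d(S_Tu)\le\frac12d(u)$. Suppose that every phase is contracting. Finitely many of these neighborhoods and their period translates then cover a tube $\{d<r\}$. Iterating and using $d(S_tu)\le e^{Mt}d(u)$ gives \eqref{attr}. To show that every phase is contracting we use that, for fixed $T$,
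\begin{equation}\label{strict}
S_Tu-S_T\tilde u=DS_T(Z_p)(u-\tilde u)+o(\|u-\tilde u\|)\qquad\text{as }u,\tilde u\to Z_p .
\end{equation}
We write $Z[u]$ for a member of $\M$ nearest to $u$. It tends to $Z_p$ as $u\to Z_p$.

\emph{Step 1: stationary phases.} If $\lambda_1(Z_p)<0$, choose $T$ with $\|e^{TA}\|\le1/4$ and apply \eqref{strict} with $\tilde u=Z[u]$. Suppose that $\lambda_1\ge0>\lambda_2$. For $u$ near $Z_p$, there is $\tilde u\in\M$ near $Z_p$ with $\ell(\tilde u)=\ell(u)$. By Lemma~\ref{secant},
\[
\|\tilde u-Z[u]\|\le C|\ell(u-Z[u])|\le Cd(u).
\]
So $u-\tilde u$ lies in $\ker\ell$ and has norm at most $Cd(u)$. By \eqref{gap} and \eqref{strict}, $d(S_Tu)\le(Ce^{\mu T}+o(1))d(u)$ with $\mu<0$. We choose $T$ large.

\emph{Step 2: connecting orbits.} Suppose that $v$ has zeros. Then $S_tZ_p$ converges to a stationary member, and for $t\ge t_0$ it lies in the neighborhood given by Step 1. For each $n$, all $u$ sufficiently close to $Z_p$ therefore satisfy $d(S_{t_0+nT}u)\le2^{-n}e^{Mt_0}d(u)$. We choose $n$ large.

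\emph{Step 3: rotations.} Suppose that $v$ has no zero. Exponential stability is known in this case \cite{DHZ17,DLX}; we give a short proof of the form needed here. Let $\bar u$ be the orbit through $Z_p$ and let $\tau>0$ be the time it takes to cross a period. The function $\phi=|\bar u_t|>0$ solves the equation linearized at $\bar u$. It is bounded below on $\mathcal C=\{\delta\le\bar u\le1-\delta\}$ and tends to zero uniformly away from $\mathcal C$. For large $K$, the function $e^{-\gamma(t-s)}+K(1-e^{-\gamma(t-s)})\phi$ is a supersolution of the linearized equation. Hence its bounded solutions satisfy
\begin{equation}\label{fm}
|z(t)|\le\bigl(e^{-\gamma(t-s)}+K\phi(t)\bigr)\|z(s)\|\qquad(t\ge s).
\end{equation}

We claim that for some $T=n\tau\ge1$, every solution with $\|z(0)\|\le1$ has $z(T)$ within distance $1/4$ of $\R\phi(T)$. If not, shift counterexamples back by $n$ periods and let $n\to\infty$. By \eqref{fm}, a subsequence converges, uniformly at each time, to an entire solution with $|z|\le K\phi$ and $z(0)\notin\R\phi(0)$. Put $\alpha=\sup_{t\le0,\,x}z/\phi$ and $y=\alpha\phi-z$. If $y$ had a positive lower bound on $\mathcal C\cap\{t\le0\}$, Lemma~\ref{mp} would give $y\ge\sigma\phi$ for $t\le0$ with some $\sigma>0$, contrary to the choice of $\alpha$. So $y(t_j,x_j)\to0$ along a sequence in that set. Harnack's inequality and $0\le y\le2K\phi$ give $\|y(t_j-1)\|\to0$. Then \eqref{fm} gives $y(0)=0$, a contradiction.

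By the claim and \eqref{strict}, $S_Tu$ is within $(\frac14+o(1))d(u)$ of $S_TZ[u]+\alpha\phi(T)$ for some $\alpha=O(d(u))$. The curve $\M$ is $C^1$, with tangent $\phi(T)$ at $S_TZ_p$. So the last point is within $o(d(u))$ of $\M$, and $p$ is contracting.
\end{proof}

\subsection{Attraction of the critical family}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Suppose that $w\in\M_*$ is stationary and $\lambda_2(w)>0$. Choose the sign of $\phi_2$ so that $\phi_2(x_1)>0>\phi_2(x_2)$ for some $x_1<x_2$. Fix $\nu$ with $\lambda_2<\nu<\min(2\lambda_2,\lambda_1)$. For $t\le0$ we seek a solution $u=w+\sigma e^{\lambda_2t}\phi_2+z(t)$ through
\[
z(t)=\int_{-\infty}^te^{(t-s)A}\bigl[n(s)-\ell(n(s))\phi\bigr]ds-\int_t^0e^{\lambda_1(t-s)}\ell(n(s))\phi\,ds,
\]
where $n=f(x,u)-f(x,w)-f_u(x,w)(u-w)$ is quadratic in $u-w$. By \eqref{gap}, for small $\sigma>0$ the right side is a contraction on a small ball for the norm $\sup_{t\le0}e^{-\nu t}\|z(t)\|$. The resulting solution extends to a bounded entire solution. For very negative $t$ it satisfies $w(x_1)<u(t,x_1)$ and $w(x_2)>u(t,x_2)$. This contradicts $w\succeq u(t)$.
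\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
\emph{Step 1: openness.} Let $\M_*=\{Z_p\}$ be normally attracting for some $f\in\mathcal F$, and let $f_n\to f$, with semiflows $S^n_t$. On bounded time intervals, $S^n_t-S_t=O(\|f_n-f\|_\infty)$. Iterating \eqref{attr} gives $d(S^n_tZ_{p'})\le C\|f_n-f\|_\infty$ for large $n$, all $p'$ and all $t\ge0$. Given $p$, choose for each $t$ a phase $p'$ with $(S^n_tZ_{p'})(0)=Z_p(0)$, and let $t\to\infty$ along a subsequence. We obtain entire solutions $W_{n,p}$ for $f_n$ such that $\|W_{n,p}(0)-Z_p\|\to0$ as $n\to\infty$.

By Theorem~\ref{A}, $f_n$ has a critical family for large $n$, and \eqref{ztail} holds uniformly in $n$. Suppose that infinitely many of these families are not normally attracting. By parts (1) and (2), they contain stationary fronts $w_n$ with $\lambda_2(w_n)=0$. After period translations, a subsequence converges uniformly to a stationary front $w$ for $f$, with $\lambda_2(w)=0$. Since $w_n\succeq W_{n,p}(0)$, we have $w\succeq Z_p$ for all $p$. Also $Z_p\succeq w$ for all $p$. Lemma~\ref{cross} gives $w\in\M_*$, which contradicts part (1).

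\emph{Step 2: generic nondegeneracy.} Fix a smooth $\bar w$ equal to $H_0$ outside a compact set. Let $C_0^j$ denote the $C^j$ functions that vanish at infinity with their derivatives. Consider the $C^1$ map
\[
(\bar w+C_0^2)\times\mathcal F\to C^0_0,\qquad (w,f)\mapsto\Lc w+f(x,w),
\]
between separable spaces. At a zero, its derivative in $w$ is Fredholm of index zero. If this derivative has a kernel $\R y$, its range is the annihilator of $\Gamma y$.

The functions $y$ and $w(\cdot+jL)-w$, $j\ne0$, are nontrivial solutions of linear second-order equations, so their zeros are isolated. Choose $x_0$ that is a zero of none of them and satisfies $\delta<w(x_0)<1-\delta$. Let $\psi\ge0$ be a periodic bump concentrated near $(x_0,w(x_0))$ and its period translates. Then $\int\Gamma y\,\psi(x,w(x))\,dx\ne0$. Thus zero is a regular value of the full map. By the parametric form of the Sard--Smale theorem \cite{Sm}, for a residual set of $f\in\mathcal F$ no stationary front has the eigenvalue $0$. For such $f$, the critical family is normally attracting whenever it exists.

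\emph{Step 3: density.} Suppose that $\M_*$ exists and is not normally attracting. It contains a stationary front $w$ with $\lambda_2(w)=0$, and the period translates of $w$ are strictly ordered. Let $\psi\ge0$ be a bump concentrated near a point of the graph where $w=1/2$, and add to $f$ the periodic extension of $s\psi(x,u)(u-w(x))$. The front $w$ stays stationary, and its simple eigenvalue $0$ moves with positive derivative in $s$. For small $s>0$, the linearization is thus invertible. By the implicit function theorem, all nearby reactions have a stationary front. This open set meets the residual set of Step 2.
\end{proof}

\subsection{Failure of normal attraction}\label{ss:ex}

Here and in Section~\ref{s5} we use a smooth version of McKean's piecewise linear reaction \cite{Mc}. Let $h\in C^\infty(\R)$ be nonincreasing, convex on $[0,\infty)$, zero on $[1,\infty)$, and such that $h(x)+h(-x)=1$. Define $U$ and $g$ by
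\begin{equation}\label{ref}
U=\tfrac12e^{-|\cdot|}*h,\qquad g(U(x))=h(x)-U(x)=-U''(x).
\end{equation}
Then $U'<0$, $U(0)=1/2$ and $g'\ge-1$. Moreover $g(u)=-u$ for $u\le U(1)$ and $g(u)=1-u$ for $u\ge U(-1)$, and we extend $g$ to $\R$ by these formulas. The identity
\[
U''(x)=\tfrac12\int_0^\infty\bigl(e^{-|x-s|}-e^{-|x+s|}\bigr)h''(s)\,ds
\]
shows that $U''$ has the sign of $x$ and that $U'''(0)>0$. So $g$ is bistable, with $g'(1/2)>0$. The operator $A_0=\partial_x^2+g'(U)$ annihilates $-U'>0$, and hence $\lambda_1(A_0)=0>\lambda_2(A_0)$.

\begin{proof}[Proof of Proposition~\ref{C}]
\emph{Step 1: the reactions.} Let $\psi\ge0$ be smooth and positive exactly on $(-3,3)$. The second min--max value of $A_0+\mu\psi$ is continuous in $\mu$, negative at $\mu=0$, and tends to $+\infty$ with $\mu$. Fix $\mu>0$ at which it vanishes. Put $c=g'(U)+\mu\psi$ for part (1), and $c=-1$ for part (2).

Write $z=u-U(x)$ and $Q(x,z)=\int_0^1g'(U+sz)\,ds$. Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, and equal to $1$ near $0$. For small $\rho>0$ set
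\[
G(x,u)=\chi(z/\rho)\,z\,[c(x)-Q(x,z)],\qquad f(x,u)=g(u)+\sum_{j\in\Z}G(x-jL,u).
\]
The function $G$ is $O(\rho)$ and is supported in $\{|x|\le3,\ |z|\le\rho\}$. So $f=g$ for $u\notin(U(4),U(-4))$. The terms of the sum have disjoint supports, and those with $j\ne0$ vanish on a strip $|z|\le\rho_1$ independent of $\rho$. Thus $U$ is a stationary front with linearization $\partial_x^2+c$, and front families exist by Theorem~\ref{A}.

In case (1), use a logarithmic cutoff to make $\sup|s\chi'(s)|$ small. On the strip,
\begin{equation}\label{fu}
f_u=\chi c+(1-\chi)g'(u)+(z/\rho)\chi'(z/\rho)(c-Q).
\end{equation}
Hence $f_u>0$ for $u$ in a fixed neighborhood of $1/2$. Together with $f-g=O(\rho)$, this makes $f$ locally bistable for small $\rho$.

\emph{Step 2: every front family has a stationary member that meets $U$.} Let $u$ be the orbit on the family with $u(0,0)=U(0)$. As $t\to-\infty$, its phase tends to a zero of $v$ or to $\pm\infty$. So $u(t)$ tends to a stationary member or, locally, to $1$ or $0$. Suppose that the limit lies strictly above $U$. For very negative $t$, the inequality $u<U$ can then hold only where both functions are at most $\delta$ or both are at least $1-\delta$. Lemma~\ref{mp} and strong comparison give $u(0)>U$, which is false. In the same way, the limit does not lie strictly below $U$. So it is a stationary member $w$ whose graph meets that of $U$.

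\emph{Step 3: this member is close to $U$.} Since $f=-u$ for $u\le U(4)$, there is $p$ with $w=U(\cdot-p)$ on $[p+4,\infty)$. By continuous dependence for the stationary equation, $w(p+\cdot)-U=o(1)$ on $[-5-L,4]$ as $\rho\to0$, uniformly over all such $w$. Since $w(\cdot-L)>w$, it follows that $w>U(-4)$ on $(-\infty,p-5]$. On that half-line $w$ is again a translate of $U$. Altogether,
\[
U(\cdot-p+o(1))\le w\le U(\cdot-p-o(1))\quad\text{on }\R .
\]
As $w$ meets $U$, we get $p=o(1)$. Thus $z=w-U$ is uniformly small, and
\[
z''+\tilde cz=0,\qquad \tilde c=\chi(z/\rho)c+(1-\chi(z/\rho))Q(x,z).
\]
The function $z$ has a zero. So either $z\equiv0$, or $z$ changes sign and the second eigenvalue of $\partial_x^2+\tilde c$ is nonnegative.

\emph{Step 4: conclusion.} In case (1), for small $z$ we have $Q\le c$, with strict inequality on $(-3,3)$. Hence $\tilde c\le c$. The second eigenvalue is strictly monotone in the potential, and it vanishes for $c$. So in either alternative $\tilde c=c$, that is, $\chi(z/\rho)=1$ on $(-3,3)$. There $\chi'(z/\rho)=0$, and \eqref{fu} gives $f_u(x,w)=c$. Thus $\lambda_2(w)=0$, and Theorem~\ref{B}(1) applies.

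In case (2), $\tilde c\le Q\le g'(U)+o(1)$, so the second alternative is impossible. Hence $U=Z_{p_*}$ belongs to the family, and its linearization is $A=\partial_x^2-1$. Suppose that $p\mapsto Z_p$ has an $L^1$ derivative $\phi$ at $p_*$. Then $\int\phi=1$, and \eqref{ode} gives $v'(p_*)=-1$. Differentiating the invariance relation gives $e^{tA}\phi=e^{-t}\phi$. So $\phi$ is a nonzero integrable harmonic function, which is impossible.
\end{proof}

\section{Differentiable realization of circle flows}\label{s5}

Fix $q,L,\eta,k$ as in Theorem~\ref{D}. For small $\eps>0$ put $V(p)=\eps Lq(\eps p/L)$, and let $\Psi_t$ be its flow. Then $V$ has period $L/\eps$, and $|V|+|V'|=O(\eps)$. We shall realize $\dot p=V(p)$ for an equation $u_t=u_{xx}+F(x,u)$ of period $L/\eps$, in the space $\mathcal X=U+H^1_{1/4}$. The rescaled reaction $f(x,u)=\eps^{-2}F(x/\eps,u)$ then has period $L$ and realizes $q$ with $\theta=\eps p/L$. The weight exponent becomes $1/(4\eps)\ge\eta$. We keep $h,U,g$ from \eqref{ref}, and fix $\omega\in(0,1/2)$ with $\lambda_2(A_0)<-2\omega$.

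\subsection{An exact construction}

The idea is to drive the linear equation $u_t=u_{xx}-u$ by a moving step and to read off the reaction afterwards. With $h_s=e^{s\partial_x^2}h$ and $\zeta(p)=p+V(p)$, define
\begin{equation}\label{Y}
Y_p(x)=\int_0^\infty e^{-s}\,h_s\bigl(x-\zeta(\Psi_{-s}p)\bigr)\,ds .
\end{equation}
For an integer $r\ge1$, let $\Sigma_r$ be the set of zeros of $V$ at which $V'\le-1/(2r)$. It is finite modulo the period. We take $\eps$ so small that $\Sigma_{k+2}$ is empty and $(k+1)\sup|V'|<\omega$.

\begin{lemma}[Regularity of the profiles]\label{reg}
For $p\notin\Sigma_r$, $Y$ is $C^r$ both as a function of $(p,x)$ and as a curve in $\mathcal X$, and its $p$-derivatives of order at most $r$ are smooth in $x$. Moreover, $\partial_pY>0$, $P(Y_p)=p$, and $Y_p(x)=U(x-p)+O(\eps)$ in $C^1(\R^2)$.
\end{lemma}
\begin{proof}
Put $\mu=1/(2r)$, and let $I$ be a compact interval disjoint from $\Sigma_r$. We claim that
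\begin{equation}\label{flow}
|\partial_p^i\Psi_{-s}p|\le C_ie^{i\mu s}\qquad(p\in I,\ s\ge0,\ i\ge1).
\end{equation}
We have $\log\partial_p\Psi_{-s}p=-\int_0^sV'(\Psi_{-\sigma}p)\,d\sigma$. If $V$ has no zero, then $\partial_p\Psi_{-s}p=V(\Psi_{-s}p)/V(p)$ is bounded. Otherwise each orbit is monotone and travels at most one period. Backward orbits from $I$ avoid fixed small neighborhoods of the points of $\Sigma_r$, because these neighborhoods are forward invariant. On the rest of $\{V'\le-\mu\}$, the speed $|V|$ is bounded below. So the time spent in that set is bounded, which proves \eqref{flow} for $i=1$. Differentiating the logarithmic identity gives the general case by induction.

Hence the derivatives of order at most $r$ of the integrand in \eqref{Y} are $O(e^{-s/2})$, and further $x$-derivatives obey the same bound. In $H^1_{1/4}$, the heat flow and the displacement $O(\eps(1+s))$ cost a factor at most $Ce^{s/4}$. This proves the regularity.

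Positivity follows from $h_s'<0$ and $\zeta'>0$. Since $U=\int_0^\infty e^{-s}h_s\,ds$, and since $\zeta(\Psi_{-s}p)-p$ and its $p$-derivative are $O(\eps e^{s/2})$ uniformly in $p$, we get the $C^1$ estimate. Finally, by symmetry $h_s(\cdot-\xi)$ has mass $\xi$. Therefore
\[
P(Y_p)=\int_0^\infty e^{-s}\zeta(\Psi_{-s}p)\,ds=-\int_0^\infty\frac d{ds}\bigl(e^{-s}\Psi_{-s}p\bigr)ds=p .\qedhere
\]
\end{proof}

The graphs of the $Y_p$ foliate $\R\times(0,1)$. We can therefore define a periodic reaction by
\begin{equation}\label{F0}
F^0(x,Y_p(x))=h(x-\zeta(p))-Y_p(x).
\end{equation}
By Duhamel's formula, $u(t)=Y_{\Psi_tp}$ solves $u_t=u_{xx}-u+h(x-\zeta(\Psi_tp))$, which is the equation $u_t=u_{xx}+F^0(x,u)$. Since $h$ is locally constant outside $[-1,1]$, Lemma~\ref{reg} gives
\begin{equation}\label{close}
F^0=g\quad\text{for }u\notin\bigl(U(\tfrac32),U(-\tfrac32)\bigr),\qquad \|F^0-g\|_{C^1}=O(\eps).
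\end{equation}
Here we extend $F^0$ by $g$ outside $0<u<1$. By the inverse function theorem, $F^0$ is $C^r$ away from the graphs of the $Y_p$ with $p\in\Sigma_r$. In particular $F^0\in C^{k+2}$. If $V$ has no hyperbolic sink, then $F^0$ and $Y$ are $C^\infty$.

\subsection{Smoothing the reaction at hyperbolic sinks}

An orbit that has come close to a sink never leaves it. The reaction can therefore be repaired near each sink separately, provided that the asymptotic phases of the two incoming orbits are preserved.

\begin{lemma}[Local smoothing]\label{surgery}
Let $V(p_*)=0$ and $V'(p_*)=-\lambda<0$, and let $r\ge k+2$ be the largest integer with $2r\lambda<1$. For small $\rho>0$ there are a function $G$ and a strictly increasing curve $Z_p$ with the following properties.
\begin{enumerate}
\item $G$ is supported in $\{(x,Y_p(x)):|p-p_*|\le\rho,\ |x-p_*|\le2\}$. It is $C^\infty$ off the graph of $Y_{p_*}$, and $F^0+G$ is $C^\infty$ near that graph.
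\item $Z_p=Y_p$ for $|p-p_*|\ge\rho$, and each $Z_{\Psi_tp}$ solves the equation with reaction $F^0+G$.
\item For fixed $\rho$, the norms $\|G\|_{C^r}$ and $\|Z-Y\|_{C^k(\R;H^1_{1/4})}$ can be made arbitrarily small.
\end{enumerate}
\end{lemma}
\begin{proof}
Translate $p_*$ to $0$. By \eqref{Y}, $Y_0=U$. Take $\rho$ so small that $[-\rho,\rho]$ lies in the basin of $0$.

\emph{Step 1: the Taylor polynomial.} Write $z=u-U(x)$. Let $\mathcal T$ be the Taylor polynomial of $F^0$ of degree $r$ in $z$ at $z=0$. Its coefficients are smooth in $x$, by Lemma~\ref{reg} and implicit differentiation of \eqref{F0}. With a cutoff $\chi$ as in Section~\ref{ss:ex}, put
\[
R_\sigma=\chi(z/\sigma)(F^0-\mathcal T).
\]
For small $\sigma$, this function is supported in $\{|x|\le2,\ |z|\le\sigma\}$, by \eqref{close}. All derivatives of $F^0-\mathcal T$ of order at most $r$ vanish on $z=0$. Hence $\|R_\sigma\|_{C^r}\to0$ as $\sigma\to0$. Near the graph of $U$, the reaction $F^0-R_\sigma$ equals $\mathcal T$ and is smooth.

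\emph{Step 2: a linear problem.} Let $A=\partial_x^2+F^0_u(x,U)$. Differentiating $V\partial_pY=Y_{xx}+F^0(x,Y)$ at $p=0$ shows that $A$ has the positive eigenfunction $\partial_pY_0$ with eigenvalue $-\lambda$. By \eqref{close}, $\lambda_2(A)<-\omega$. Let $\ell$ be the functional of Lemma~\ref{spec}, and put $\nu=(k+1)\lambda\in(\lambda,\omega)$. Let $\mathcal E$ be the space of $n\in C^k(\R;\X)$ that vanish for $t\le0$ and have
\[
\|n\|_{\mathcal E}=\max_{i\le k}\sup_te^{\nu t}\|\partial_t^in(t)\|<\infty .
\]
Fix a nonzero smooth $\beta(t,x)\ge0$ with compact support in $(0,1)\times(-1,1)$. For $n\in\mathcal E$, determine $\mu\in\R$ by
\[
\int_0^\infty e^{\lambda t}\ell(\mu\beta+n)\,dt=0,
\]
and let $w$ be the mild solution of $w_t=Aw+\mu\beta+n$ that vanishes for $t\le0$. Then
\[
\ell(w(t))=-\int_t^\infty e^{-\lambda(t-s)}\ell(\mu\beta+n)\,ds ,
\]
and on $\ker\ell$ the semigroup is $O(e^{-\omega t})$. Time derivatives commute with the convolution that defines $w$. Therefore
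\begin{equation}\label{solve}
\|w\|_{\mathcal E}+|\mu|\le C\|n\|_{\mathcal E},
\end{equation}
with $C$ independent of $\rho$ and $\sigma$.

\emph{Step 3: restoring the asymptotic phase.} Put $y(t)=Y_{\Psi_t\rho}$. Define a smooth function $G_+$ by $G_+(x,y(t,x))=\beta(t,x)$, extended by zero. The function $y+w$ solves the equation with reaction $F^0-R_\sigma+\mu G_+$ exactly when $w_t=Aw+\mu\beta+n(w,\mu)$, where
\begin{align*}
n(w,\mu)={}&\bigl[F^0(x,y+w)-F^0(x,y)-F^0_u(x,U)w\bigr]\\
&+\mu\bigl[G_+(x,y+w)-G_+(x,y)\bigr]-R_\sigma(x,y+w).
\end{align*}
For small $\sigma$, all three terms vanish for $t\le0$. For $t\ge0$, the function $y-U$ and its first $k$ time derivatives are $O(\rho)$. On the ball of radius $r_0\le1$ in $\mathcal E\times\R$, the three terms thus have Lipschitz constants into $\mathcal E$ at most
\[
C(\rho+r_0),\qquad C_\rho r_0,\qquad C\|R_\sigma\|_{C^{k+1}} .
\]

It remains to bound $n(0,0)=-R_\sigma(x,y)$. The map $p\mapsto R_\sigma(\cdot,Y_p)$ vanishes at $p=0$ with its first $k$ derivatives, and it tends to zero in $C^{k+1}$ as $\sigma\to0$. Also $\partial_t=V\partial_p$ along the orbit, and $\Psi_t\rho\asymp\rho e^{-\lambda t}$ for $t\ge0$. Since $\nu=(k+1)\lambda$, it follows that $\|n(0,0)\|_{\mathcal E}\to0$.

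Choose first $\rho$, then $r_0$, and then $\sigma$ small. By \eqref{solve}, the contraction principle gives a solution $(w,\mu_+)$, and it tends to zero as $\sigma\to0$.

\emph{Step 4: the new curve.} The solution $y+w$ equals $y$ for $t\le0$, and $U$ is still stationary. By comparison, $y+w$ is strictly decreasing in $t$ and stays above $U$. Set $Z_{\Psi_t\rho}=y(t)+w(t)$. Treat the orbit through $-\rho$ in the same way, with a correction $\mu_-G_-$ supported below the graph of $U$. Put $Z_p=Y_p$ for all other $p$, and $G=-R_\sigma+\mu_+G_++\mu_-G_-$. Neither of the two orbits meets the correction made for the other, and the remaining profiles are unaffected. This proves (1), (2) and the bound on $G$.

Since $F^0$ is affine in the tails, $w_t-w_{xx}+w$ is supported in $|x|\le3$. It tends to zero in $\mathcal E$ as $\sigma\to0$. The semigroup $e^{t(\partial_x^2-1)}$ maps $L^2_{1/4}$ to $H^1_{1/4}$ with norm at most $C(1+t^{-1/2})e^{-3t/4}$, and $\nu<1/2$. Hence $\|\partial_t^iw\|_{H^1_{1/4}}\le o(1)e^{-\nu t}$ for $i\le k$. Using $\partial_p=V^{-1}\partial_t$, we obtain
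\[
\|\partial_p^i(Z_p-Y_p)\|_{H^1_{1/4}}\le o(1)\,|p|^{k+1-i}\qquad(0<|p|\le\rho,\ i\le k).
\]
So $Z$ is $C^k$ across $p=0$, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(1)--(3)]
\emph{Step 1: the reaction.} For (2) and (3), take $F=F^0$ and $Z=Y$. For (1), list the hyperbolic sinks modulo the period as $p_1,p_2,\dots$, with integers $r_j$ as in Lemma~\ref{surgery}. Their basins are disjoint, so the modifications do not interact. Choose them with $\|G_j\|_{C^{r_j}}$, and the $C^k$ norm of the change in the curve, at most $\eps2^{-j}$. Extend them periodically, let $Z$ be the resulting $C^k$ curve, and put $F=F^0+\sum_jG_j$.

Given $r$, only finitely many $r_j$ are smaller than $r$; they belong to the points of $\Sigma_r$. The function $F^0+\sum_{r_j<r}G_j$ is $C^r$, and the remaining series converges in $C^r$. Hence $F\in C^\infty$.

In all cases $F=g$ for $u\notin(U(3),U(-3))$, and $\|F-g\|_{C^1}=O(\eps)$. So $F$ is locally bistable. The curve $\M=\{Z_p\}$ is a front family with $S_tZ_p=Z_{\Psi_tp}$, and uniformly in $p$,
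\begin{equation}\label{near}
\|Z_p-U(\cdot-p)\|+\|\partial_pZ_p+U'(\cdot-p)\|=O(\eps).
\end{equation}
In particular its derivative is never zero.

\emph{Step 2: attraction, uniformly in $\eps$.} Let $d(u)<r$, let $Z_p$ be a nearest member, and translate $p$ to $0$. Let $\ell$ be the functional of $A_0$. By \eqref{near}, for small $r$ there is $p'=O(d(u))$ with $\ell(u-Z_{p'})=0$. On $[0,T]$, the difference $S_tu-S_tZ_{p'}$ solves \eqref{lin} with $|c-g'(U)|\le C_T(r+\eps)$. By \eqref{gap},
\[
d(S_Tu)\le\bigl(Ce^{-\omega T}+C_T(r+\eps)\bigr)d(u)\le\tfrac12d(u),
\]
if we fix $T$ large, then $r$ small, and take $\eps$ small. Thus $\M$ is normally attracting, with $r$ independent of $\eps$.

\emph{Step 3: the family is critical.} By Lemma~\ref{homog} and \eqref{near}, $\sup_{\M_*}d\to0$ as $\eps\to0$. Since $S_T\M_*=\M_*$, Step 2 gives $\sup_{\M_*}d\le\frac12\sup_{\M_*}d$ for small $\eps$. So $\M_*\subset\M$, and the two families coincide. Rescaling completes the proof. The identity in (2) and (3) is $P(Y_p)=p$.
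\end{proof}

\subsection{The obstruction at a hyperbolic sink}

At a sink, the tangent to the family decays more slowly than the stationary front itself. For a curve of positive functions, this is incompatible with infinite differentiability.

\begin{proof}[Proof of Theorem~\ref{D}(4)]
Suppose that $\mathcal Z$ is a $C^\infty$ realization in $\X$, and that $q(\theta_*)=0$ and $q'(\theta_*)=-\lambda<0$. Put $w=\mathcal Z_{\theta_*}$, $A=\Lc+f_u(x,w)$ and $\phi=\partial_\theta\mathcal Z_{\theta_*}\ge0$. Differentiating the conjugacy gives $e^{tA}\phi=e^{-\lambda t}\phi$. Hence $(A+\lambda)\phi=0$, and $\phi>0$ because $\phi\not\equiv0$.

Fix $x$. On $[\theta_*-1,\theta_*]$, the function $y(\theta)=\mathcal Z_\theta(x)$ lies between $0$ and $w(x)$, and each of its derivatives is bounded independently of $x$. The interpolation inequality
\[
\|y'\|_\infty\le C_n\bigl(\|y\|_\infty+\|y\|_\infty^{1-1/n}\|y^{(n)}\|_\infty^{1/n}\bigr)
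\]
on that interval therefore gives
\begin{equation}\label{LK}
\phi\le C_\alpha w^\alpha\qquad\text{for every }\alpha\in(0,1).
\end{equation}

Both $w$ and $\phi$ are positive solutions of linear equations with bounded coefficients. So $|w'|\le Cw$ and $|\phi'|\le C\phi$. A direct computation gives
\[
(A+\lambda)w^\alpha=w^\alpha\Bigl[\lambda+f_u(x,w)-\alpha\frac{f(x,w)}w-\alpha(1-\alpha)\,a\,\frac{w'^2}{w^2}\Bigr].
\]
Fix $\alpha\in(1/2,1)$ so close to $1$ that the bracket is positive for all large $x$, and put $\Omega=\Gamma a\phi^2(w^\alpha/\phi)'$. Then $\Omega'=\Gamma\phi\,(A+\lambda)w^\alpha>0$ for large $x$. Moreover $|\Omega|\le C\Gamma\phi w^\alpha\le C\Gamma w$ by \eqref{LK}. Since $\Lc w\ge\gamma w$ in the right tail, \eqref{decay} shows that $\Omega\to0$ at $+\infty$. So $\Omega<0$ for large $x$, and $w^\alpha/\phi$ is bounded there. This contradicts \eqref{LK} with any exponent in $(\alpha,1)$.
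\end{proof}

\end{document}
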